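# From Uniform Power to Water-Filling: The Optimal Rate of Opportunistic Interference Alignment and Its Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the highest rate of a secondary multiple input multiple output (MIMO) link that confines its interference to the directions left idle by a water-filling primary link. Perlaza, Fawaz, Lasaulce and Debbah obtained the large-antenna limit of the secondary rate for a restricted class of power allocations, and left the optimal allocation open. Here, the limit under the optimal allocation is obtained for all signal-to-noise ratios (SNRs), all antenna ratios, and any centered fading law of finite variance. For Rayleigh fading, we then expand the total, unnormalized rate up to an error that tends to zero, and find its limit law at every SNR. This law changes at an explicit critical value of the primary SNR. Below that value, the fluctuations are Gaussian and of order $\sqrt{\log n}$, where $n$ is the number of antennas. Above it, they are Gaussian and of order one. At the critical value, they are not Gaussian.

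## I. Introduction

A cognitive radio with several antennas does not need an empty frequency band. A primary MIMO link that water-fills over its eigenmodes [3] often switches off the weakest ones. A secondary transmitter can steer its interference into the corresponding receive directions at no cost to the primary link. This technique, opportunistic interference alignment (OIA), was introduced in [2] and developed in [1]. The main result of [1] is the limit of the secondary rate per antenna under Rayleigh fading. It covers uniform power allocation (UPA). The optimal power allocation (OPA), which the scheme itself prescribes, is left there as an open problem.

Related results fall into two groups. For an isolated link, the limit of the water-filling capacity is known [4], [5], and a closed form for square channels appeared recently [6]. For input covariances that do not depend on the channel realization, limits are known with interferers or several users [7], [8], and so are Gaussian fluctuations of bounded variance [9]–[11]. Central limit theorems are also available for analytic statistics of Fisher matrices [12] and smooth statistics of covariance matrices [13]. These do not give the fluctuations of the optimal OIA rate. The water-filling functional is not smooth, the water levels are random, and the number of secondary streams is itself random.

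In this paper we solve the problem left open in [1] (Theorem 1) and determine the exact order and limit law of the error (Theorem 2). To our knowledge, both results are new. The starting point is an identity of Jensen type that expresses the OPA rate through the UPA rate at *complex* powers. The proofs also use the Gaussian calculus of [10], [15], an interpolation idea from spin glass theory [21], and the known results on Wishart matrices stated in Appendix B.

The paper is organized as follows. Sec. II gives the model. Sec. III identifies the optimal secondary rate for a finite number of antennas. Sec. IV contains the asymptotic results, and Sec. V evaluates them in examples. Sec. VI concludes. Proofs are in the appendices.

## II. System Model

*Notations.* Logarithms are natural and take their principal value. We write $x^+=\max(x,0)$, $\|\cdot\|$ for the operator norm, and $\delta_x$ for a unit mass at $x$. Convergence in law is denoted by $\Rightarrow$, and $Z$ is a standard real normal variable. Positive constants $C,c$ may change from line to line. Let $\mathbb D=\mathbb C\setminus(-\infty,0]$. For $\gamma\in\mathbb D$ we always write
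$$\theta=\arg\gamma,\qquad \eta=\cos(\theta/2),\qquad\text{so that } |1+e^{i\theta}|=2\eta .$$

As in [1], link 1 is primary and link 2 is secondary. Transmitter $j$ has $M_j$ antennas, receiver $i$ has $N_i$ antennas, and
$$\mathbf y_i=H_{i1}\mathbf x_1+H_{i2}\mathbf x_2+\mathbf z_i,\qquad \mathbf z_i\sim\mathcal{CN}(0,\sigma_i^2I).\tag{1}$$
The inputs are independent, and $\mathbf x_i$ has average power at most $M_ip_{i,\max}$. We set $\rho_i=p_{i,\max}/\sigma_i^2\in(0,\infty)$ and $n=N_2$.

The channels are fixed during transmission. The primary terminals know $H_{11}$, and the secondary terminals know all four matrices. Neither receiver decodes the other link's message.

The matrices $\sqrt{M_j}H_{ij}$ are the upper-left corners of four independent infinite arrays. The entries are i.i.d., with one common law of mean zero and variance one. *Rayleigh fading*, the model of [1], means that this law is $\mathcal{CN}(0,1)$.

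## III. Interference Alignment Strategy

### A. Primary Link and Transmit Opportunities

Let $\lambda_1\ge\dots\ge\lambda_{M_1}$ be the eigenvalues of $H_{11}^HH_{11}\ne0$. Put $q_x(\lambda)=(1/x-1/\lambda)^+$, with $q_x(0)=0$. The primary link attains its capacity $C_1$ with i.i.d. inputs of law $\mathcal{CN}(0,K_1)$, where [3]
$$K_1=\sigma_1^2\,q_{\hat\tau}(H_{11}^HH_{11}),\qquad \sum_k q_{\hat\tau}(\lambda_k)=M_1\rho_1 .\tag{2}$$
It uses $m_1=\#\{k:\lambda_k>\hat\tau\}$ modes and leaves $N_1-m_1$ transmit opportunities (TOs).

### B. Pre-processing Matrix

**Definition 1 (IA condition).** A secondary input, of any law and over any finite block, satisfies the interference alignment (IA) condition if $I(\mathbf x_1;\mathbf y_1)$ equals $C_1$ per channel use.

Let $U_1$ contain the left singular vectors of the $m_1$ used modes, and let $\tilde H_1=U_1^HH_{12}$. Let the $L$ columns of $V_2$ be an orthonormal basis of $\ker\tilde H_1$. Define
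$$Q=I+\sigma_2^{-2}H_{21}K_1H_{21}^H,\qquad B=\frac{M_2}{n}V_2^HH_{22}^HQ^{-1}H_{22}V_2,\tag{3}$$
$$R^\star=\max\{\log\det(I+BP):\ P\succeq0,\ \operatorname{tr}P\le n\rho_2\}.\tag{4}$$
This is the OPA rate of [1]. That paper shows that precoding by $V_2$ suffices for the IA condition. It is also necessary.

**Lemma 1 (Optimality of OIA).** *The IA condition holds if and only if $\tilde H_1\mathbf x_2$ is almost surely constant at each channel use. Under this condition and the power constraint, the maximum of $I(\mathbf x_2;\mathbf y_2)$ per channel use is $R^\star$.*

*Proof:* See Appendix A.

### C. Power Allocation Matrix Optimization

Let $b_1,\dots,b_L$ be the eigenvalues of $B$. For $\gamma\in\mathbb D$ and $\beta>0$, define
$$F_n(\gamma)=\sum_{k=1}^L\log(1+\gamma b_k),\qquad \mathcal A_\beta f=\frac1{2\pi}\int_{-\pi}^{\pi}(1+e^{i\theta})f(\beta e^{i\theta})\,d\theta .\tag{5}$$
The UPA rate is $F_n(n\rho_2/L)$. The same function determines the OPA rate.

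**Lemma 2 (Water-filling as a circular average).**
$$R^\star=\inf_{\beta>0}J_n(\beta),\qquad J_n(\beta)=\frac{n\rho_2}{\beta}+\mathcal A_\beta F_n .\tag{6}$$

*Proof:* See Appendix A.

## IV. Asymptotic Performance of the Secondary Link

**Definition 2 (Regime of large numbers of antennas).** In this regime, abbreviated RLNA, all $M_j$ and $N_i$ tend to infinity with $M_j/N_i\to\alpha_{ij}\in(0,\infty)$. The quantities $p_{i,\max}$ and $\sigma_i^2$ are fixed.

### A. Asymptotic Number of Transmit Opportunities

Let $r=1/\alpha_{11}$ and $\lambda_\pm=(1\pm\sqrt r)^2$. The empirical law of the $\lambda_k$ tends to the Marčenko–Pastur law
$$d\mu=(1-r)^+\delta_0+\frac{\sqrt{(\lambda-\lambda_-)^+(\lambda_+-\lambda)^+}}{2\pi\lambda}\,d\lambda .$$
Define $\tau\in(0,\lambda_+)$ by $\int q_\tau\,d\mu=\rho_1$. The limiting fraction of used modes is $\bar m=\mu((\tau,\infty))$. Thus
$$\Delta_n=M_1\bar m-m_1$$
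is the excess of the number of TOs over its nominal value. The *critical SNR* is
$$\rho_c=\int q_{\lambda_-}d\mu=\frac{2\min(1,r)^{3/2}}{(1-\sqrt r)^2(1+\sqrt r)},\tag{7}$$
with $\rho_c=\infty$ when $r=1$. The cutoff $\tau$ is above, at, or below $\lambda_-$ according as $\rho_1$ is below, at, or above $\rho_c$.

The primary link acts on the secondary link through a number $\ell$ and a measure $\nu$:
$$\ell=(\alpha_{22}-\alpha_{21}\bar m)^+,\qquad \int f\,d\nu=\alpha_{21}\int f(\bar t(\lambda))\,d\mu(\lambda),\qquad \bar t=\frac{\sigma_1^2}{\alpha_{21}\sigma_2^2}\,q_\tau .\tag{8}$$
They describe the number of available streams per receive antenna and the powers of the interfering streams.

### B. Asymptotic Transmission Rate of the Opportunistic Link

Suppose $\ell>0$, and put $\nu_\gamma=\nu+\ell\delta_\gamma$. Let $u=u(\gamma)$ solve
$$u+\int\frac{tu}{1+tu}\,d\nu_\gamma(t)=1,\tag{9}$$
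with $u>0$ if $\gamma\ge0$, and $\operatorname{Im}u\,\operatorname{Im}\gamma<0$ if $\gamma$ is not real. Appendix C shows that this solution exists and is unique. Set
$$\Phi(\gamma)=u-\log u+\int\log(1+tu)\,d\nu_\gamma(t),\qquad \mathcal V(\gamma)=\Phi(\gamma)-\Phi(0).\tag{10}$$

**Theorem 1 (Asymptotic optimal rate).** *In the RLNA, $R^\star/n$ converges almost surely to a constant $\bar R$. If $\ell=0$, then $\bar R=0$. If $\ell>0$, then*
$$\bar R=\min_{\beta>0}\Big\{\frac{\rho_2}{\beta}+\mathcal A_\beta\mathcal V\Big\},\tag{11}$$
*and the minimizer $\beta_\star$ is the unique solution of*
$$\frac{\rho_2}{\beta}=\ell\,\mathcal A_\beta\Big[\frac{\gamma u(\gamma)}{1+\gamma u(\gamma)}\Big].\tag{12}$$
*In this case the UPA rate per antenna tends to $\mathcal V(\rho_2/\ell)$, which is strictly less than $\bar R$.*

*Proof:* See Appendix C.

The formula of [1] amounts to replacing $\ell\delta_\gamma$ in (9) and (10) by the distribution of the secondary powers. For nonnegative powers, the solution of (9) minimizes the expression defining $\Phi$. Jensen's inequality therefore bounds the result by $\mathcal V(\rho_2/\ell)$. Hence $\bar R$ cannot be obtained by inserting the water-filling powers into that formula.

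### C. Fluctuations of the Transmission Rate

Theorem 1 leaves an error $o(n)$ in the total rate. To describe it, let $\ell>0$ and write $\mathcal A_\star f=\mathcal A_{\beta_\star}f-f(0)$. With $u=u(\gamma)$ and $u'=u(\gamma')$, define
$$\chi(\gamma,\gamma')=\int\frac{tu}{1+tu}\,\frac{tu'}{1+tu'}\,d\nu(t)+\ell\,\frac{\gamma u}{1+\gamma u}\,\frac{\gamma'u'}{1+\gamma'u'},\tag{13}$$
$$\kappa=\mathcal A_\star\log(1+\gamma u),\qquad \phi(t)=\mathcal A_\star\log(1+tu),\qquad v_2=-(\mathcal A_\star\otimes\mathcal A_\star)\log(1-\chi).\tag{14}$$
In $v_2$, the operator acts once on each variable. The constant $\kappa$ is the value of one more TO, and $\phi(t)$ is the effect of one more interfering stream of power $t$.

For a real function $f$, let
$$\Gamma_n(f)=\sum_kf(\lambda_k)-M_1\int f\,d\mu,\qquad v(f)=\sum_{j\ge1}\frac{j}{\pi^2}\Big(\int_0^\pi f(1+r+2\sqrt r\cos\vartheta)\cos j\vartheta\,d\vartheta\Big)^2 .\tag{15}$$
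Finally, let
$$g(\lambda)=\phi(\bar t(\lambda))-\frac{\bar t(\lambda)}{\bar m}\int_{(\tau,\infty)}\phi'(\bar t(x))\,d\mu(x),\qquad v_1=v(g).\tag{16}$$

**Theorem 2 (Limit law of the optimal rate).** *Consider Rayleigh fading in the RLNA, with $M_j/N_i=\alpha_{ij}$ along the sequence, and let $\ell>0$. Then $\kappa>0$, $v_2>0$, and*
$$R^\star=n\bar R+\kappa\Delta_n+\Gamma_n(g)+\Xi_n+o_P(1).\tag{17}$$
*Here $\Xi_n=\mathcal A_{\beta_\star}(F_n-\mathbb E[F_n\mid H_{11},H_{12}])$. The pair $(\Gamma_n(g),\Xi_n)$ tends in law to independent centered normal variables of variances $v_1$ and $v_2$. Moreover:*

1. *If $\rho_1<\rho_c$, then*
$$\frac{R^\star-n\bar R}{\sqrt{\log n}}\Rightarrow\frac{\kappa}{\pi\sqrt2}\,Z .$$
2. *If $\rho_1=\rho_c$, then $R^\star-n\bar R\Rightarrow\kappa\mathsf N+\sqrt{v_1+v_2}\,Z$. Here $\mathsf N$ is the number of points in $(0,\infty)$ of the determinantal Airy point process, and is independent of $Z$.*
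3. *If $\rho_1>\rho_c$, then $R^\star-n\bar R\Rightarrow\sqrt{v_1+v_2}\,Z$.*

The next statement covers the remaining parameter values.

**Proposition 1 (The case $\ell=0$).** *Keep the other assumptions of Theorem 2. If $\alpha_{22}<\alpha_{21}\bar m$, then $\mathbb P(R^\star=0)\to1$. If $\alpha_{22}=\alpha_{21}\bar m$, then in the three cases above, respectively,*
$$\frac{R^\star}{(\log n)^{3/2}}\Rightarrow\frac{Z^+}{\pi\sqrt2},\qquad \frac{R^\star}{\log n}\Rightarrow\mathsf N,\qquad \mathbb P(R^\star=0)\to1 .$$

*Proof:* Both results are proved in Appendix D.

In case 1 of Theorem 2, the rate supported with outage probability $\mathbb P(Z\le z)$ is
$$n\bar R+\frac{z\kappa}{\pi\sqrt2}\sqrt{\log n}+o(\sqrt{\log n}).$$
The outage margin therefore grows with $n$, whereas it stays bounded in [9]–[11]. By (17), the growth comes entirely from the random number of TOs.

## V. Numerical Results

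The numbers below are evaluations of the formulas, not simulations.

### A. The Critical SNR

The antenna ratios examined in [1] are $\alpha_{11}\in\{1/2,1,5/4,2\}$. For $1/2$ and $2$, (7) gives $\rho_c=2+2\sqrt2$, or $6.8$ dB. For $5/4$ it gives $18.3$ dB. A square primary channel is below the critical value at every SNR.

### B. A Case in Closed Form

Remove the interference at the secondary receiver, so that $\nu$ may be taken to be zero and $v_1=0$. Suppose that $0<\ell<1$ and that all secondary modes are active, $\beta_\star(1-\sqrt\ell)^2>1$. The averages can then be computed from the expansion $u=1-\ell+\ell/((1-\ell)\gamma)+O(\gamma^{-2})$. With $w=\beta_\star^{-1}(1-\ell)^{-2}$, they give
$$\beta_\star=\frac{\rho_2}{\ell}+\frac1{1-\ell},\qquad \bar R=\ell\log\beta_\star-(1-\ell)\log(1-\ell)-\ell,$$
$$\kappa=\log(\beta_\star(1-\ell))-1+w,\qquad v_2=-\log(1-\ell)-2\ell w+\ell w^2 .$$
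The value of $\bar R$ agrees with the single-link formula [5], [6].

For $\ell=1/2$ and $\rho_2=10$, we get $\bar R\approx1.392$, $\kappa\approx1.580$ and $v_2\approx0.528$. The quantity $\kappa^2\log n/(2\pi^2)$ reaches $v_2$ near $n=65$. For arrays of moderate size, all the random terms of (17) should therefore be kept.

## VI. Conclusions

We obtained the limit of the optimal OIA rate for every SNR and every centered fading law of finite variance. For Rayleigh fading with fixed antenna ratios, we also obtained its limit law for all parameter values. Two questions are not settled here. One is the limit law under non-Gaussian fading. The other is the secondary capacity when receivers may decode interference, since Lemma 1 gives optimality only when they treat it as noise.

## Appendix A: Proofs of Lemmas 1 and 2

*Lemma 1.* Over a block of $k$ uses, independence of the inputs gives
$$kC_1-I(\mathbf x_1;\mathbf y_1)=I(\mathbf x_1;\mathbf x_2\mid\mathbf y_1).$$
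Suppose this vanishes. Then at each use the conditional mean
$$\mathbb E[\mathbf x_1\mid\mathbf y_1,\mathbf x_2]=W(\mathbf y_1-H_{12}\mathbf x_2),\qquad W=K_1H_{11}^H(\sigma_1^2I+H_{11}K_1H_{11}^H)^{-1},$$
is almost surely a function of the received block. The same then holds for $WH_{12}\mathbf x_2$. The noise has a positive density, so the joint law of $(\mathbf x_2,\mathbf y_1)$ has the same null sets as the product of its marginals. Hence $WH_{12}\mathbf x_2$ is constant. Since $\ker W=\ker U_1^H$, so is $\tilde H_1\mathbf x_2$.

Conversely, if $\tilde H_1\mathbf x_2$ is constant, then $U_1^H\mathbf y_1$ alone carries the information $kC_1$.

The time-averaged covariance of an admissible input thus has the form $(\sigma_2^2M_2/n)V_2PV_2^H$ with $\operatorname{tr}P\le n\rho_2$. The Gaussian maximum-entropy bound and concavity of $\log\det$ give (4), and Gaussian inputs attain it. ∎

*Lemma 2.* Projecting $1+w$ onto the bisector of $1$ and $w$ gives
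$$|1+w|\ge\eta(1+|w|),\qquad |\log(1+w)|\le|w|/\eta\qquad\text{if }|\arg w|\le|\theta|,\tag{18}$$
where the second bound follows by integration. Let
$$\psi(z)=\max_{p\ge0}\{\log(1+pz)-p\}=(\log z-1+1/z)\mathbf 1_{z>1}.$$
Lagrange duality gives $R^\star=\inf_\beta\{n\rho_2/\beta+\sum_k\psi(\beta b_k)\}$. It remains to prove the first of the identities
$$\mathcal A_\beta\log(1+\gamma x)=\psi(\beta x),\qquad \mathcal A_\beta\frac{\gamma}{1+\gamma x}=\beta\psi'(\beta x),\qquad x\ge0.\tag{19}$$
Put $z=\beta x$. If $z<1$, the integrand has only positive Fourier modes, and its average is zero. If $z>1$, write
$$\log(1+ze^{i\theta})=\log z+i\theta+\log(1+e^{-i\theta}/z).$$
The three terms contribute $\log z$, $-1$ and $1/z$. By (18), we may pass to $z=1$ by continuity. We may also differentiate in $x$, which gives the second identity. ∎

## Appendix B: Previous Results

**(R1)** [14]. Let $Y$ be $n\times M$, with $M/n$ tending to a positive limit. Let $\sqrt nY$ have i.i.d. entries of a fixed law with mean zero and variance one. Let $D\succeq0$ be independent of $Y$, with $n^{-1}\sum_k\delta_{\lambda_k(D)}\to\nu'$ weakly almost surely. Then the empirical eigenvalue law of $YDY^H$ converges almost surely. The Stieltjes transform of the limit at $-\sigma<0$ is the unique $u>0$ satisfying $\sigma u+\int tu(1+tu)^{-1}d\nu'=1$.

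**(R2)** Gaussian calculus [10], [15]. Let $Y$ have independent $\mathcal{CN}(0,v_{jk})$ entries, and let $\partial_{jk},\bar\partial_{jk}$ be the Wirtinger derivatives. For smooth $f$ with polynomially bounded derivatives,
$$\frac{\partial\,\mathbb Ef}{\partial v_{jk}}=\mathbb E\,\partial_{jk}\bar\partial_{jk}f,\qquad \operatorname{Var}f\le\sum_{j,k}v_{jk}\,\mathbb E\big(|\partial_{jk}f|^2+|\bar\partial_{jk}f|^2\big).$$
The second relation is the Poincaré inequality. If all $v_{jk}=1/n$, put $Y'=sY+\sqrt{1-s^2}\,\hat Y$, with $\hat Y$ an independent copy of $Y$. Then, for Lipschitz $f$ and $h$,
$$\mathbb Efh-\mathbb Ef\,\mathbb Eh=\frac1n\int_0^1\mathbb E\sum_{j,k}\big[\bar\partial_{jk}f(Y)\,\partial_{jk}h(Y')+\partial_{jk}f(Y)\,\bar\partial_{jk}h(Y')\big]\,ds.\tag{20}$$

The remaining results concern $H_{11}$ under Rayleigh fading with $N_1/M_1=r$.

**(R3)** Rigidity, in counting form [16, Th. 2.10]. Fix $x_0,\varepsilon>0$. With probability tending to one, $\lambda_1\le\lambda_++1$ and
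$$\sup_{x\ge x_0}\big|\#\{k:\lambda_k>x\}-M_1\mu((x,\infty))\big|\le n^\varepsilon .$$

**(R4)** [17]. For a real polynomial $p$, $\Gamma_n(p)-\mathbb E\Gamma_n(p)\Rightarrow\sqrt{v(p)}\,Z$.

**(R5)** [18]. Define $\bar\lambda_k$ by $M_1\mu((\bar\lambda_k,\infty))=k$, and suppose $\bar\lambda_{k(n)}\to x\in(\lambda_-,\lambda_+)$. With $\mu'$ the density of $\mu$,
$$\frac{\lambda_k-\bar\lambda_k}{s_n}\Rightarrow Z,\qquad s_n=\frac{\sqrt{\log n}}{\pi\sqrt2\,M_1\mu'(x)} .$$

**(R6)** [19], [20]. Let $r\ne1$, and let $\lambda_{(j)}$ be the $j$th smallest nonzero eigenvalue. There is $c_r>0$ such that, for every $k$, the vector $\big(c_rn^{2/3}(\lambda_--\lambda_{(j)})\big)_{j\le k}$ tends in law to the $k$ largest Airy points.

## Appendix C: Proof of Theorem 1

The proof has four steps:

1. Obtain the limit of $F_n/n$ at positive powers.
2. Continue it to complex powers.
3. Identify $\ell$ and $\nu$.
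4. Optimize the water level.

**Step 1: Positive powers.** Let $Y=[G\ X]$ be as in (R1), with $n^{-1}\operatorname{tr}YY^H$ almost surely bounded. Let $T\succeq0$ have bounded norm, and let $V$ have $L$ orthonormal columns. Assume that $(T,V)$ is independent of $Y$ and that, almost surely,
$$\ell_n:=L/n\to\ell,\qquad \nu_n:=n^{-1}\sum_k\delta_{\lambda_k(T)}\to\nu .$$
Every $\ell\ge0$ and every finite compactly supported $\nu$ on $[0,\infty)$ arise in this way, up to an irrelevant atom of $\nu$ at zero. Put
$$Q=I+GTG^H,\qquad B=V^HX^HQ^{-1}XV,\qquad A(\gamma)=Q+\gamma XVV^HX^H .$$

For $\gamma\ge0$, apply (R1) with $D=T\oplus\gamma VV^H$, and call the solution $u_\sigma$. The trace bound makes the logarithm uniformly integrable, so $n^{-1}\log\det(\sigma I+YDY^H)$ converges. Its limit is
$$\sigma u_\sigma-\log u_\sigma+\int\log(1+tu_\sigma)\,d\nu_\gamma-1,$$
because both functions of $\sigma$ have derivative $u_\sigma$ and equal $\log\sigma+o(1)$ at infinity. Taking $\sigma=1$ gives
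$$n^{-1}\operatorname{tr}A(\gamma)^{-1}\to u(\gamma),\qquad F_n(\gamma)/n\to\mathcal V(\gamma).$$
If $\ell=0$, then $\mathcal V=0$.

**Step 2: Complex powers.** Let $\ell>0$. The measures $\hat\xi_n=n^{-1}\sum_k\delta_{b_k}$ have bounded first moments. Each limit point $\xi$ has mass $\ell$ and satisfies
$$\mathcal V(\gamma)=\int\log(1+\gamma x)\,d\xi(x),\qquad\gamma>0.$$
This determines $\xi$, so $\hat\xi_n\to\xi$. The integral extends $\mathcal V$ analytically to $\mathbb D$, and $F_n/n\to\mathcal V$ locally uniformly there.

The function $n^{-1}\operatorname{tr}A(\gamma)^{-1}$ is a combination of functions $(1+\gamma x)^{-1}$, $x\ge0$, with nonnegative weights of sum $n^{-1}\operatorname{tr}Q^{-1}\le1$. By (18) and Vitali's theorem, it converges on $\mathbb D$ to an analytic function $u$.

By conjugation we may take $0<\theta<\pi$. Let $\Sigma$ be the closed convex cone $\{0\le\arg w\le\theta\}$. The representation just described gives $\bar u\in\Sigma$ and $\gamma u\in\Sigma$. Thus $1+tu$, for $t\ge0$, and $1+\gamma u$ lie in $\mathbb D$. By analytic continuation (9) holds on $\mathbb D$. It forces $u\ne0$, so (10) holds there too.

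Divide (9) by $u$ and take imaginary parts:
$$\big(1-\chi(\gamma,\bar\gamma)\big)(-\operatorname{Im}u)=\frac{\ell|u|^2\operatorname{Im}\gamma}{|1+\gamma u|^2}.\tag{21}$$
Hence $\operatorname{Im}u<0$ and $\chi(\gamma,\bar\gamma)<1$. For $\gamma\ge0$, (9) gives $\chi(\gamma,\gamma)\le1-u$. The Cauchy–Schwarz inequality now yields $|\chi(\gamma,\gamma')|<1$ everywhere.

Identity (21) applies to any solution of (9) in the lower half-plane. Two distinct such solutions $u,\tilde u$ would satisfy
$$\int\frac{tu}{1+tu}\,\frac{t\tilde u}{1+t\tilde u}\,d\nu_\gamma=1,$$
contrary to Cauchy–Schwarz. This proves uniqueness.

Equation (9) says that the expression defining $\Phi$ is stationary in $u$. Therefore
$$\gamma\mathcal V'(\gamma)=\int\frac{\gamma x}{1+\gamma x}\,d\xi(x)=\frac{\ell\gamma u}{1+\gamma u}.\tag{22}$$
The right side is nonzero, so $\xi((0,\infty))>0$. Its modulus is at most $\sqrt\ell$, since $\chi(\gamma,\bar\gamma)<1$. An atom at $x>0$ would make the integral unbounded near $\gamma=-1/x$. Thus $\xi$ has no atom in $(0,\infty)$.

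**Step 3: The parameters.** Take
$$G=\sqrt{M_1/n}\,H_{21},\qquad X=\sqrt{M_2/n}\,H_{22},\qquad T=\frac{nK_1}{M_1\sigma_2^2},\qquad V=V_2 .$$
The trace bound follows from the strong law of large numbers. Each $q_x$ is bounded and continuous, and $\int q_x\,d\mu$ is strictly decreasing on $(0,\lambda_+)$. The Marčenko–Pastur theorem therefore gives $\hat\tau\to\tau$, $m_1/M_1\to\bar m$ and $\nu_n\to\nu$, with $\|T\|$ bounded.

Always $L\ge(M_2-m_1)^+$. By (R1), the eigenvalue law of $H_{12}^HU_1U_1^HH_{12}$ tends to a Marčenko–Pastur law with mass $\ell/\alpha_{22}$ at zero. The portmanteau theorem gives $\limsup L/M_2\le\ell/\alpha_{22}$. Hence $L/n\to\ell$.

**Step 4: The water level.** By (19) and uniform integrability,
$$J_n(\beta)/n\to J(\beta):=\rho_2/\beta+\int\psi(\beta x)\,d\xi=\rho_2/\beta+\mathcal A_\beta\mathcal V .$$
If $\ell=0$, this holds with $\xi=0$, and letting $\beta\to\infty$ gives $\bar R=0$.

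Let $\ell>0$. Both $J_n$ and $J$ are convex in $\omega=1/\beta$, and
$$\frac{dJ}{d\omega}=\rho_2-\int(\beta-1/x)^+d\xi,\qquad \frac{d^2J}{d\omega^2}=\beta^2\,\xi((1/\beta,\infty)).\tag{23}$$
The first derivative has exactly one zero $\beta_\star$. The second is continuous, and positive at $\beta_\star$. Convexity then implies convergence of the minima, which proves (11). Equations (19) and (22) turn the first-order condition into (12).

Finally, let $p=\rho_2/\ell$. We have $\log(1+px)\le p/\beta_\star+\psi(\beta_\star x)$, with equality for at most one $x$, which must be positive. Integrating against $\xi$ gives $\mathcal V(p)<\bar R$. ∎

## Appendix D: Proofs of Theorem 2 and Proposition 1

The steps are as follows:

1. Bound the variance and bias of $F_n$.
2. Show that the bias of its circular average vanishes.
3. Prove a central limit theorem for that average.
4. Linearize in $(\ell,\nu)$.
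5. Analyze the primary link.
6. Optimize the water level.
7. Prove positivity and treat $\ell=0$.

In Steps 1–4 we condition on $(H_{11},H_{12})$. By unitary invariance we may take $T$ diagonal, $V=I$, and $Y$ of size $n\times(M_1+L)$ with i.i.d. $\mathcal{CN}(0,1/n)$ entries. Then $A=I+YDY^H$ with $D=T\oplus\gamma I_L$. The parameters $(\ell_n,\nu_n)$ are now deterministic and tend to $(\ell,\nu)$, with $\ell>0$.

Write $\mathcal V_n$ and $\xi_n$ for the objects of Appendix C built from $(\ell_n,\nu_n)$. Constants are uniform for $|\gamma|$ in compact subsets of $(0,\infty)$.

**Step 1: Variance and bias.** The Hermitian part of $e^{-i\theta/2}A$ is $\eta A_+$, where $A_+=I+Y|D|Y^H$. Hence $\|A_+^{1/2}A^{-1}A_+^{1/2}\|\le1/\eta$. Also $A_+^{-1/2}$ and $A_+^{-1/2}Y|D|^{1/2}$ are contractions. For every $Y$, the four matrices
$$A^{-1},\qquad A^{-1}YD,\qquad DY^HA^{-1},\qquad \tilde A:=D-DY^HA^{-1}YD$$
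therefore have norm at most $C/\eta$. Differentiation gives
$$d\log\det A=\operatorname{tr}(DY^HA^{-1}dY)+\operatorname{tr}(dY^HA^{-1}YD),$$
$$dA^{-1}=-A^{-1}\,dY\,(DY^HA^{-1})-(A^{-1}YD)\,dY^HA^{-1},$$
$$d\tilde A=-\tilde A\,dY^H(A^{-1}YD)-(DY^HA^{-1})\,dY\,\tilde A .$$
The same statements hold at $\gamma=0$, with $\eta=1$. Since $e^{F_n(\gamma)}=\det A(\gamma)/\det A(0)$, the Poincaré inequality gives
$$\operatorname{Var}F_n(\gamma)\le C\eta^{-2}.\tag{24}$$

Next, in the spirit of [21], we compare a doubled system with two independent copies. Double both dimensions of $Y$ and replace $D$ by $D\oplus D$. Give the entries variance $(1+s)/(2n)$ in the diagonal blocks and $(1-s)/(2n)$ in the others, for $0\le s\le1$. Let $\Lambda$ and $\Lambda'$ be the matrices $I\oplus(-I)$ on the row and column spaces. Since $\partial_{jk}\bar\partial_{jk}\log\det A=(A^{-1})_{jj}\tilde A_{kk}$, (R2) gives
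$$\frac d{ds}\mathbb E\log\det A=\frac1{2n}\,\mathbb E\big[\operatorname{tr}(\Lambda A^{-1})\operatorname{tr}(\Lambda'\tilde A)\big].$$
Here $\log\det A(\gamma)$ means $F(\gamma)+\log\det A(0)$.

Exchanging the two halves of both rows and columns preserves the law and reverses the sign of each trace. Both traces therefore have mean zero. By the differentials above, each has variance at most $C\eta^{-4}$. It follows that
$$|\tfrac12\mathbb EF_{2n}-\mathbb EF_n|\le C/(n\eta^4),$$
where $F_{2n}$ refers to the doubled system.

Under repeated doubling, consecutive terms of $2^{-j}\mathbb EF_{2^jn}$ differ by at most $C4^{-j}/(n\eta^4)$. By Appendix C and (24), this sequence tends to $n\mathcal V_n$. Thus
$$e_n(\gamma):=\mathbb EF_n(\gamma)-n\mathcal V_n(\gamma)\quad\text{satisfies}\quad|e_n(\gamma)|\le\frac C{n\eta^4}.\tag{25}$$

**Step 2: Bias of the average.** We claim that
$$\mathcal A_{\beta_n}e_n\to0\qquad\text{whenever }\beta_n\to\beta_\star .\tag{26}$$
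By conjugate symmetry,
$$\mathcal A_{\beta_n}e_n=\frac1\pi\int_0^\pi\big(2\eta^2\operatorname{Re}e_n-\sin\theta\,\operatorname{Im}e_n\big)\,d\theta .$$
Fix $K>0$. By (25), the range $\eta\ge K/\sqrt n$ contributes at most $C/K^2$.

On the remaining range, use $e_n=n\int\log(1+\gamma x)\,d(\mathbb E\hat\xi_n-\xi_n)$. Both measures have mass $\ell_n$ and first moment at most $\ell_n$. The first tends weakly to $\xi$ by Appendix C. So does the second, because (25) gives $\mathcal V_n\to\mathcal V$.

By (18), $|\operatorname{Re}e_n|\le Cn\log(e/\eta)$, so the real part contributes $o(1)$. For the imaginary part, take any sequence $\theta_n\to\pi$ with $\theta_n<\pi$. The functions $\arg(1+\beta_ne^{i\theta_n}x)$ are bounded by $\pi$. They converge to $\pi\mathbf 1_{\beta_\star x>1}$ locally uniformly away from $1/\beta_\star$, which is not an atom of $\xi$. Their integrals against the two measures therefore have the same limit.

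Hence $\operatorname{Im}e_n=o(n)$ uniformly on $\eta<K/\sqrt n$, and its contribution is $o(1)K^2$. Letting $n\to\infty$ and then $K\to\infty$ proves (26).

**Step 3: Central limit theorem.** First take $\gamma,\gamma'\ge0$. Let $A,D$ correspond to $(Y,\gamma)$, and $A',D'$ to $(Y',\gamma')$, with $Y'$ as in (20). For the two log-determinants, the integrand of (20) is $2\,\mathbb E\operatorname{Re}\Theta_s$, where
$$\Theta_s=n^{-1}\operatorname{tr}(D'Y'^HA'^{-1}A^{-1}YD).$$

Let $Y_k$ be the $k$th column of $Y$, let $d_k=D_{kk}$, and put $A_k=A-d_kY_kY_k^H$. Use the same notation with primes. The Sherman–Morrison formula gives
$$\Theta_s=\frac1n\sum_k\frac{d_kd_k'\;Y_k'^HA_k'^{-1}A_k^{-1}Y_k}{(1+d_kY_k^HA_k^{-1}Y_k)(1+d_k'Y_k'^HA_k'^{-1}Y_k')} .$$
If $M$ has bounded norm and is independent of the $k$th columns, then
$$Y_k^HMY_k=n^{-1}\operatorname{tr}M+O(n^{-1/2}),\qquad Y_k'^HMY_k=s\,n^{-1}\operatorname{tr}M+O(n^{-1/2})$$
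in $L^2$. Removing a column changes the normalized traces by $O(1/n)$, and all denominators are at least one. With $w_n=n^{-1}\operatorname{tr}(A'^{-1}A^{-1})$ and $\chi=\chi(\gamma,\gamma')$, we obtain
$$\Theta_s=\frac{s\,w_n\chi}{uu'}+o(1)\quad\text{in }L^1.$$

Apply the same expansions to the identity
$$n^{-1}\operatorname{tr}A'^{-1}=w_n+n^{-1}\sum_kd_kY_k^HA'^{-1}A^{-1}Y_k .$$
Using (9), they give
$$u'=w_n+\frac1n\sum_k\frac{d_k}{1+d_ku}\Big(w_n-\frac{s^2d_k'u'w_n}{1+d_k'u'}\Big)+o(1)=\frac{w_n(1-s^2\chi)}u+o(1).$$
Thus the bounded variable $\Theta_s$ tends in $L^1$ to $s\chi/(1-s^2\chi)$. Integrating over $s$, the covariance of the two log-determinants tends to $-\log(1-\chi)$.

Let $f$ be a centered real linear combination of such log-determinants, with limiting variance $v$. Applying (20) with $h=e^{izf}$ gives
$$\frac d{dz}\mathbb Ee^{izf}=-zv\,\mathbb Ee^{izf}+o(1),$$
locally uniformly in real $z$. Hence $F_n^\circ=F_n-\mathbb EF_n$ has Gaussian finite-dimensional limits on the positive axis.

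By (24) and Montel's theorem, the random analytic functions $F_n^\circ$ are tight on $\mathbb D$. Any limit $F$ is analytic as an $L^2$-valued function. Its component orthogonal to the closed span of $\{F(\gamma):\gamma>0\}$ vanishes on the positive axis, hence everywhere. So $F$ is Gaussian on $\mathbb D$. Its covariance is the analytic continuation of the one just found, which keeps the same formula because $|\chi|<1$.

By (24), the part of the circular average with $\eta<\varepsilon$ has $L^2$ norm $O(\varepsilon)$. The remaining part is a continuous functional of $(\beta,F_n^\circ)$. Therefore
$$\mathcal A_{\beta_n}F_n^\circ=\Xi_n+o_P(1)\quad\text{if }\beta_n\to\beta_\star,\qquad \Xi_n\Rightarrow\sqrt{v_2}\,Z .\tag{27}$$

**Step 4: Linearization.** Uniformly for parameters near $(\ell,\nu)$,
$$\Big|\frac u{1+tu}\Big|\le\frac1\eta\quad(t\ge0),\qquad |u|\ge c\eta,\qquad 1-\chi(\gamma,\bar\gamma)\ge c\eta^2 .\tag{28}$$
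To see this, take $0<\theta<\pi$ and write (9) as
$$\frac1u=1+\int\frac{t}{1+tu}\,d\nu+\frac\ell{1/\gamma+u}.$$
The last two terms lie in $\Sigma$ and have modulus at most $C/\eta$. With (18), this proves the first two bounds. Since $|\operatorname{Im}u|\le|u|\sin\theta/\eta$, (21) gives
$$1-\chi(\gamma,\bar\gamma)\ge\frac{\ell\eta|\gamma u|}{(1+|\gamma u|)^2}\ge c\eta^2 .$$
For $\gamma\ge0$, the bounds follow from $1-\chi\ge u\ge c$.

Put
$$\epsilon_n=|\ell_n-\ell|+\int_0^\infty|(\nu_n-\nu)((x,\infty))|\,dx,\qquad \epsilon_n'=\epsilon_n+|\beta-\beta_\star| .$$
If $f(0)=0$, then $|\int f\,d(\nu_n-\nu)|\le\epsilon_n\sup|f'|$.

Move $(\ell,\nu)$ linearly toward $(\ell_n,\nu_n)$, and move $|\gamma|$ between $\beta_\star$ and $\beta$ at fixed $\theta$. By uniqueness and the implicit function theorem, $u$ is differentiable along such paths, and
$$-\frac{1-\chi(\gamma,\gamma)}{u^2}\,\dot u=\int\frac{t\,d\dot\nu}{1+tu}+\frac{\dot\ell\gamma}{1+\gamma u}+\frac{\ell\dot\gamma}{(1+\gamma u)^2}.$$
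Since $|\chi(\gamma,\gamma)|\le\chi(\gamma,\bar\gamma)$, (18) and (28) give $|\dot u|\le C\eta^{-6}\epsilon_n'$.

At fixed $\gamma$, stationarity of $\Phi$ in $u$ gives, along the segment from $(\ell,\nu)$ to $(\ell_n,\nu_n)$,
$$\dot{\mathcal V}=(\ell_n-\ell)\log(1+\gamma u)+\int\big[\log(1+tu(\gamma))-\log(1+tu(0))\big]\,d(\nu_n-\nu).$$
This is at most $C\epsilon_n/\eta$ in modulus. It differs from its value at $(\beta_\star e^{i\theta},\ell,\nu)$ by at most $C\epsilon_n\epsilon_n'\eta^{-8}$. Multiply by the weight $2\eta$ and use $\int_0^1\min(1,\epsilon\eta^{-7})\,d\eta\le C\epsilon^{1/7}$. This yields
$$\Big|\mathcal A_\beta(\mathcal V_n-\mathcal V)-\kappa(\ell_n-\ell)-\int\phi\,d(\nu_n-\nu)\Big|\le C\epsilon_n(\epsilon_n')^{1/7}.\tag{29}$$

We also need the regularity of $\phi$. We have $\phi(0)=0$ and $\phi'(t)=\mathcal A_\star[u/(1+tu)]$. By (28), $\phi'$ is bounded, and
$$|\phi'(t)-\phi'(t')|\le C\int_0^1\min(1,|t-t'|/\eta)\,d\eta\le C|t-t'|^{1/2}.$$

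**Step 5: The primary link.** Probabilities now refer to $H_{11}$.

*Linear statistics.* Let $f$ be Lipschitz and zero on $[0,\tau]$, with $f'$ Hölder continuous of order $1/2$ on $(\tau,\infty)$. Both $q_\tau$ and $g$ have these properties. We show that $\Gamma_n(f)\Rightarrow\sqrt{v(f)}\,Z$.

By (R3), we may cut $f$ off smoothly beyond $\lambda_++1$. Let $f_n$ be its mollification at scale $n^{-1/12}$. Then $\|f'-f_n'\|_{L^1}=O(n^{-1/24})$. Integration by parts and (R3) give $\Gamma_n(f-f_n)=o_P(1)$.

Apply (25) with $T=0$ to the rescaled matrix $H_{11}$. Cauchy's estimate gives
$$|\mathbb E\Gamma_n((\cdot-z)^{-1})|\le C/(n|\operatorname{Im}z|^5)$$
on compact subsets of $\{\operatorname{Re}z>0\}$. Let $\tilde f_n(x+iy)$ be $\sum_{j=0}^5f_n^{(j)}(x)(iy)^j/j!$ times a smooth cutoff in $y$. Then $|\bar\partial\tilde f_n|\le C\|f_n\|_{C^6}|y|^5$. The Helffer–Sjöstrand formula
$$f_n(\lambda)=\frac1\pi\int\frac{\bar\partial\tilde f_n(z)}{\lambda-z}\,dx\,dy$$
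therefore gives $|\mathbb E\Gamma_n(f_n)|\le C\|f_n\|_{C^6}/n\to0$.

For a polynomial $p$, the Poincaré inequality and convergence of the mean eigenvalue law with all its moments give
$$\limsup_n\operatorname{Var}\Gamma_n(f_n-p)\le C\int\lambda(f'-p')^2d\mu .$$
Both this bound and $v(f-p)$ are at most $C\|f'-p'\|^2_{L^2[\lambda_-,\lambda_+]}$, the latter by Parseval's identity. That norm can be made arbitrarily small, so (R4) proves the claim.

*The cutoff.* By (2), $\sum_k(q_{\hat\tau}-q_\tau)(\lambda_k)=-\Gamma_n(q_\tau)$. Since $\hat\tau\to\tau$, the left side equals $M_1(\bar m+o_P(1))(1/\hat\tau-1/\tau)$. Hence
$$M_1(1/\hat\tau-1/\tau)=-\Gamma_n(q_\tau)/\bar m+o_P(1),\qquad \hat\tau-\tau=O_P(1/n).\tag{30}$$
Under Rayleigh fading, $L=(M_2-m_1)^+$ almost surely, so $n(\ell_n-\ell)=\Delta_n$ for large $n$. By (R3) and (30), $\epsilon_n=O_P(n^{\varepsilon-1})$ for every $\varepsilon>0$. A first-order expansion in $1/\hat\tau$, using (30) and the continuity of $\phi'$, gives
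$$n\int\phi\,d(\nu_n-\nu)=\Gamma_n(g)+o_P(1).\tag{31}$$

*The number of TOs.* If $\rho_1>\rho_c$, then $\tau<\lambda_-$. By (R6), all nonzero modes are used with probability tending to one, so $\mathbb P(\Delta_n=0)\to1$.

If $\rho_1<\rho_c$, apply (R5) with $x=\tau$ and
$$k=\big\lceil M_1\bar m+z\sqrt{\log n}/(\pi\sqrt2)\big\rceil .$$
Then $\bar\lambda_k=\tau-(z+o(1))s_n$, while $\hat\tau=\tau+o_P(s_n)$. Hence $\mathbb P(m_1\ge k)=\mathbb P(\lambda_k>\hat\tau)\to\mathbb P(Z>z)$. This says that $\Delta_n/\sqrt{\log n}\Rightarrow Z/(\pi\sqrt2)$.

If $\rho_1=\rho_c$, then $\Delta_n=\#\{j:\lambda_{(j)}\le\hat\tau\}$ and $\hat\tau=\lambda_-+o_P(n^{-2/3})$. Almost surely the Airy process has finitely many positive points and none at zero. So (R6) gives $\Delta_n\Rightarrow\mathsf N$.

To obtain independence in this last case, let $h$ be a bounded Lipschitz function of finitely many of the variables $n^{2/3}(\sqrt{\lambda_-}-\sqrt{\lambda_{(j)}})$. These are asymptotically proportional to the variables in (R6). The gradient of a simple singular value has rank one and bounded norm. Thus the gradient of $h$ with respect to $H_{11}$ has nuclear norm $O(n^{2/3})$.

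With $g$ cut off as above, $\bar\partial\,\Gamma_n(g)=H_{11}g'(H_{11}^HH_{11})$ has bounded operator norm. By (20), the covariance of $h$ and $e^{iz\Gamma_n(g)}$ is $O(n^{-1/3})$. The limits of $\Delta_n$ and $\Gamma_n(g)$ are therefore independent.

**Step 6: The water level.** Fix $h\in\mathbb R$ and set $1/\beta_n=1/\beta_\star+h/\sqrt n$. The error in (29), multiplied by $n$, is $O_P(n^{\varepsilon-1/14})=o_P(1)$. Combining (26), (27), (29) and (31) gives
$$J_n(\beta_n)=nJ(\beta_n)+\kappa\Delta_n+\Gamma_n(g)+\Xi_n+o_P(1).$$
By (23), $J_n(\beta_n)-J_n(\beta_\star)$ tends in probability to $ch^2$ for a constant $c>0$. These functions of $h$ are convex, so the convergence is uniform on compact sets [22]. By convexity again, their infima tend to zero in probability. Lemma 2 gives $R^\star=J_n(\beta_\star)+o_P(1)$, which is (17).

The limit in (27) holds conditionally, for almost every sequence $(H_{11},H_{12})$, and does not depend on that sequence. So $\Xi_n$ is asymptotically independent of the statistics in Step 5. The three limit laws follow.

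**Step 7: Positivity, and the case $\ell=0$.** Expand $-\log(1-\chi)=\sum_j\chi^j/j$. Termwise averaging is justified by (28). By (13), each $(\mathcal A_\star\otimes\mathcal A_\star)\chi^j$ is an integral of squares of real numbers. Keeping only the last term of (13) for $j=1$ and using (12), we get
$$v_2\ge\frac{\rho_2^2}{\ell\beta_\star^2}>0 .$$

The function $\log(1+\gamma u)$ is analytic on $\mathbb D$ and has nonnegative imaginary part in the upper half-plane. For $\gamma>0$ it lies between $0$ and $\gamma$. By the representation of complete Bernstein functions [23, Th. 6.2], such a function has the form
$$\int_{[0,\infty)}\frac{\gamma}{1+\gamma x}\,d\zeta(x)$$
for a finite positive measure $\zeta$. By (19), $\kappa=\int\beta_\star\psi'(\beta_\star x)\,d\zeta\ge0$.

If $\kappa=0$, then $\zeta$ is carried by $[0,1/\beta_\star]$. The function $\log(1+\gamma u)$, and hence (22), then extends analytically to $|\gamma|<\beta_\star$. Stieltjes inversion gives $\xi((1/\beta_\star,\infty))=0$, which contradicts the first-order condition in (23). This completes the proof of Theorem 2.

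For Proposition 1, if $\alpha_{22}<\alpha_{21}\bar m$, then $L=0$ for large $n$. If equality holds, then $L=\Delta_n^+$. The limit laws of $\Delta_n$ in Step 5 concern only $H_{11}$ and remain valid, so $L=O_P(\sqrt{\log n})$.

Consequently $\|X^HX-I\|\to0$ in probability. Also $\|Q\|\le C$ with probability tending to one. With such probability all $b_k$ lie in $[c,2]$, and, when $L\ge1$,
$$L\log(1+cn\rho_2/L)\le R^\star\le L\log(1+2n\rho_2/L).$$
Thus $R^\star=(1+o_P(1))\,\Delta_n^+\log n$, and Step 5 gives the three conclusions. ∎
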